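\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\yes}{\mathsf{yes}}
\newcommand{\no}{\mathsf{no}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CSP}{\textnormal{\textsc{Max-CSP}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
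\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\title{A Second-Moment Proof of the Optimal Single-Pass\\
Streaming Lower Bound for CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the basic LP for $\CSP(\cF)$ has a $(\gamma,\beta)$-integrality gap instance.
Singer, Tulsiani, and Velusamy, and independently Fei, Minzer, and Wang (both April 2026), proved
that a single-pass streaming algorithm then needs linear space to tell value at least $\gamma-\eps$
from value at most $\beta+\eps$. We give a short, self-contained proof of this theorem for every
predicate family, including the case of perfect completeness.

The earlier proofs extend an induction of Kapralov and Krachun (STOC 2019) on the Fourier $\ell_1$
mass of a posterior distribution, level by level. We instead bound a second moment: the expected
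noise stability of the likelihood ratio of the transcript. It satisfies a one-line recurrence,
which follows from an orthogonal decomposition and Hoeffding's lemma. The proof uses no
hypercontractivity, level inequalities, or hybrid argument.
\end{abstract}

\section{Introduction}

Constraint satisfaction problems (CSPs) are a standard testing ground for approximation with little
memory. For algorithms that read their input once, the limit of sublinear space is now known to be
set by a linear program. The hardness half of this statement has so far required long proofs, even
for \textsc{Max-Cut}. This paper gives a short one.

\paragraph{Constraint satisfaction problems.}
Fix $q,k\ge2$ and a family $\cF$ of predicates $f:[q]^k\to\{0,1\}$. An \emph{instance} $\Phi$ of
$\CSP(\cF)$ is a list of constraints $(f,e)$, each consisting of a predicate $f\in\cF$ and a tuple
$e$ of $k$ distinct variables. The \emph{value} of an assignment $x$ is the fraction of the list on
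which $f(x_e)=1$, and $\opt(\Phi)$ is the largest value. The problem $\CSP_{\gamma,\beta}(\cF)$ asks
us to accept if $\opt(\Phi)\ge\gamma$ and to reject if $\opt(\Phi)\le\beta$.

\paragraph{Streaming algorithms.}
A single-pass algorithm with space $s$ keeps a state in $\{0,1\}^s$, updates it after each
constraint, and answers from the final state. It must be correct with probability at least $2/3$.
It may use, free of charge, the number of variables, the length of the list, its position in the
list, and a random string of any length.

\subsection{Prior work on streaming approximability of CSPs}

\paragraph{Lower bounds near $\sqrt n$.}
Polynomial space lower bounds for \textsc{Max-Cut} first appeared in \cite{KK15,KKS15}. Kapralov,
Khanna, and Sudan \cite{KKS15} showed that beating the ratio $1/2$ takes about $\sqrt n$ space on
$n$ variables, using the Fourier $\ell_2$ method of Gavinsky et al.\ \cite{GKKRW07}. Chou, Golovnev,
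Sudan, and Velusamy \cite{CGSV24} later classified all CSPs at this scale for sketching algorithms.

\paragraph{Linear lower bounds.}
Building on \cite{KKSV17}, Kapralov and Krachun \cite{KK19} raised the \textsc{Max-Cut} bound to
$\Omega(n)$. Their main idea was to control Fourier coefficients in $\ell_1$ rather than $\ell_2$.
This method was extended to CSPs with a certain linear structure by Chou et al.\ \cite{CGSVV22}, and
to quantum algorithms for \textsc{Max-Cut} by Kallaugher and Parekh \cite{KP22}.

\paragraph{The LP threshold.}
Following Yoshida's work on query algorithms \cite{Yos11}, Fei, Minzer, and Wang \cite{FMW26a}
turned every integrality gap of the basic LP into a communication game, and obtained an
$\Omega(n^{1/3})$ lower bound for any constant number of passes. The linear single-pass bound is due
to Singer, Tulsiani, and Velusamy \cite{STV26} and, independently, to Fei, Minzer, and Wang
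\cite{FMW26b}. Azarmehr, Behnezhad, and Ferrante \cite{ABF26} showed that one pass and sublinear
space suffice to come arbitrarily close to the approximation ratio of the LP.

\subsection{Results}

A solution of the \emph{basic LP} for $\Phi$ gives each variable $i$ a distribution $\pi_i$ on
$[q]$, and each constraint $C=(f,(i_1,\dots,i_k))$ a distribution $\cY_C$ on $[q]^k$ with marginals
$\pi_{i_1},\dots,\pi_{i_k}$. Its value is the average of $\E_{a\sim\cY_C}f(a)$ over the constraints.
We call $\Phi$ a \emph{$(\gamma,\beta)$-integrality gap instance} if $\opt(\Phi)\le\beta$ while some
LP solution has value at least $\gamma$. We reprove the main theorem of \cite{STV26}.

\begin{theorem}\label{thm:main}
Let $1\ge\gamma>\beta\ge0$, and suppose that $\CSP(\cF)$ has a $(\gamma,\beta)$-integrality gap
instance. For every $\eps>0$, a single-pass streaming algorithm for
$\CSP_{\gamma-\eps,\beta+\eps}(\cF)$ on $N$ variables needs $\Omega_\eps(N)$ space. If $\gamma=1$,
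the same holds for $\CSP_{1,\beta+\eps}(\cF)$.
\end{theorem}

As in \cite{STV26}, the hard instances have bounded degree. For a fixed gap instance, the constant
that we obtain in $\Omega_\eps(N)$ is $2^{-O(1/\eps^3)}$. We have not tried to optimize it.

\subsection{Comparison with the prior work}

The proof in \cite{STV26} maintains $\ell_1$ bounds, in three regimes, on the Fourier levels of the
posterior distribution of a hidden assignment. It propagates them with a level inequality derived
from hypercontractivity, a covering argument for shifted centers, and a five-case estimate. A further
lemma converts the bounds into near-uniformity of the next input, and a hybrid argument over nested
typical events finishes the proof. The proof in \cite{FMW26b} combines an $\ell_1$ induction with a
decomposition of messages into structured and pseudorandom parts. It also handles several passes,
which our proof does not.

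None of these steps is needed here. Our induction is on one inequality between expectations,
\eqref{eq:invariant}, and the conclusion is a special case of the induction hypothesis. The only
outside tools are the textbook facts in \S\ref{sec:prelim}.

Several ingredients are borrowed. The game is that of \cite{KKSV17,KK19}, in the form given to it
for general CSPs by \cite{FMW26a}, and our reduction follows \cite{FMW26a}. We change only the
labels, which we generate by rejection sampling, in the spirit of planted CSPs (see, e.g.,
\cite{FPV15}). This removes the need for a rational LP solution and a larger alphabet. The idea of
inducting over the players while counting the edges of a fresh matching inside a fixed set comes from
\cite{KK19}. The fact that consistent marginals make single vertices invisible to a label is central
to \cite{STV26}, where it appears as ``singleton-freeness.'' Claim~\ref{clm:resample} adapts the
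usual tail-bound proof of the level-1 inequality \cite[Chapter~5]{OD14}. What is new, to our
knowledge, is the choice of potential and the inequality in Lemma~\ref{lem:message}.

\subsection{Overview of proofs and techniques}

\paragraph{The game.}
Each of $T$ players receives a random matching with labeled edges and writes a short message. In the
$\yes$ case the label of an edge is correlated with a hidden assignment $X$ on that edge, but is
independent of $X_v$ for each single vertex $v$. In the $\no$ case the labels are noise.

\paragraph{The potential.}
Let $L_t(x)$ be the likelihood ratio of the first $t$ rounds between ``$\yes$ with $X=x$'' and
``$\no$.'' Let $P_t(\rho)$ be the noise stability of $L_t$ at correlation $\rho$, averaged over
$\no$ transcripts. Then $P_T(0)-1$ is the $\chi^2$-divergence between the two cases. For intuition,
let $X$ consist of uniform bits. Learning $s$ bits of $X$ gives stability $(1+\rho)^s$, whereas
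learning the parities of $s$ disjoint edges gives $(1+\rho^2)^s$. We show that short transcripts
behave like the second example: $\log P_t(\rho)\le\eta_t(1+\rho^2n)$ for a small constant $\eta_t$.

\paragraph{One round.}
A message can do two things. It can report on the labels themselves. A label only involves sets of
at least two vertices, so this is damped by $\rho^2$, and it costs little when the message is short.
A message can also combine a label with what is already known about one endpoint. We charge a
constant factor for each such endpoint, which amounts to multiplying $\rho$ by a constant. The two
effects live in orthogonal subspaces, and multiplication by a function of the labels preserves both.
This lets us bound them separately in $L^2$. The only remaining term comes from edges with two
endpoints in the same component of $L_{t-1}$, and such edges are rare because the matching is fresh.

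\section{Preliminaries}\label{sec:prelim}

All probability spaces are finite and all functions are real. We write $\langle F,G\rangle=\E[FG]$
and $\|F\|^2=\E[F^2]$, and we set $0^0=1$.

\subsection{Orthogonal decomposition and noise stability}

Let $X=(X_v)_{v\in V}$ have independent coordinates. Split each $L^2(X_v)$ into the constants and the
mean-zero functions, and take the tensor product. This writes every function $G$ of $X$ as an
orthogonal sum $G=\sum_{U\subseteq V}G^{=U}$, where $G^{=U}$ is a linear combination of products
$\prod_{v\in U}f_v(X_v)$ with all $\E f_v=0$ (see \cite[Chapter~8]{OD14}). For $\rho\in[0,1]$, the
\emph{noise stability} of $G$ is
\[
\Stab_\rho(G)=\sum_{U\subseteq V}\rho^{|U|}\,\|G^{=U}\|^2 .
\]
It is nondecreasing in $\rho$, with $\Stab_0(G)=(\E G)^2$ and $\Stab_1(G)=\|G\|^2$.

\subsection{Concentration}

We use two facts from \cite{Hoe63}. \emph{Hoeffding's lemma} says that a mean-zero variable $\xi$
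with values in an interval of length $\Delta$ satisfies $\E e^{\eta\xi}\le e^{\eta^2\Delta^2/8}$. The
\emph{Azuma--Hoeffding inequality} says that if $I_1,\dots,I_r\in\{0,1\}$ satisfy
$\E[I_j\mid I_1,\dots,I_{j-1}]\le\mu_j$ for constants $\mu_j$, then
$\Pr[\sum_j I_j\ge\sum_j\mu_j+\eps r]\le e^{-2\eps^2r}$ for every $\eps>0$.

\section{The communication problem and streaming reduction}\label{sec:game}

Let $\pi_1,\dots,\pi_{k'}$ be distributions on finite sets. The vertex set $V$ is a disjoint union
of \emph{clouds} $V_1,\dots,V_{k'}$, each of size $n$. The \emph{hidden assignment}
$X=(X_v)_{v\in V}$ has independent coordinates, with $X_v\sim\pi_i$ for $v\in V_i$.

\begin{definition}[Random matchings]\label{def:matching}
Let $\phi:[k]\to[k']$ be injective. A \emph{random matching of type $\phi$} with $m$ edges is
obtained from independent uniform injections $\iota_j:[m]\to V_{\phi(j)}$, for $j\in[k]$. Its edges
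are the tuples $(\iota_1(i),\dots,\iota_k(i))$, listed in the order $i=1,\dots,m$.
\end{definition}

\begin{definition}[Labeling rules]\label{def:rule}
Let $0<p\le1/2$. A \emph{$p$-rule of type $\phi$} is a randomized map from $k$-tuples $a$ to labels
$z$ in a finite set, such that for $a\sim\pi_{\phi(1)}\times\dots\times\pi_{\phi(k)}$:
\begin{enumerate}
\item[(i)] $z$ is independent of $a_j$, for each single $j\in[k]$;
\item[(ii)] every label has probability at least $p$.
\end{enumerate}
The distribution of $z$ in this experiment is the \emph{label distribution} of the rule.
\end{definition}

\begin{definition}[Distributional implicit hidden partition problem, DIHP]\label{def:dihp}
There are $T$ players. Player $t$ has a fixed type $\phi_t$ and a fixed $p$-rule of that type, with
label distribution $\nu_t$. She receives an independent random matching $M_t$ of type $\phi_t$ with
$m$ edges, and a vector $Z_t$ of labels for its edges.
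\begin{itemize}
\item In the $\yes$ case, one hidden assignment $X$ is drawn for all players. Each edge $e$ of $M_t$
is labeled by applying player $t$'s rule to $X_e$, with fresh randomness.
\item In the $\no$ case, each edge of $M_t$ is labeled by a fresh sample from $\nu_t$.
\end{itemize}
In an \emph{$s$-bit protocol}, the players speak in order, and player $t$ writes a message
$S_t\in\{0,1\}^s$ that is a function of $(M_{1:t},S_{1:t-1},Z_t)$. The \emph{advantage} of the
protocol is the total variation distance between the $\yes$ and $\no$ distributions of the
\emph{transcript} $(M_{1:T},S_{1:T})$.
\end{definition}

\begin{theorem}[Linear lower bound for DIHP]\label{thm:dihp}
Let $1\le m\le n/16$ and $0<\delta\le1/10$, and put $K=13/p^2$ and $\eta=\delta^2K^{-T}$. If
$s+\log_2(T/\delta)\le\eta^2n$, then every $s$-bit protocol has advantage at most $3\delta$.
\end{theorem}

\begin{remark}
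In \cite{STV26}, each $\pi_i$ is uniform on $\mathbb Z_q$ and the label of $a$ is $a-y$, where $y$
is drawn from a distribution with uniform marginals. This is a $q^{-k}$-rule, so
Theorem~\ref{thm:dihp} also gives the linear communication bound of that paper.
\end{remark}

\subsection{The streaming reduction}

\begin{proposition}\label{prop:reduction}
Fix a $(\gamma,\beta)$-integrality gap instance $\Phi_0$ with variables $[k']$, and let $\eps>0$.
There are $p$, $T$, and $\alpha\le1/16$, and a DIHP with $m=\lfloor\alpha n\rfloor$, in which each
player can turn her own input into a list of constraints on $V$. The length of this list depends only
on the parameters. With probability $1-o(1)$ as $n\to\infty$, the concatenation $\Phi$ of the lists
satisfies:
\begin{itemize}
\item in the $\yes$ case, $\opt(\Phi)\ge\gamma-\eps$, and $\opt(\Phi)=1$ if $\gamma=1$;
\item in the $\no$ case, $\opt(\Phi)\le\beta+\eps$.
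\end{itemize}
\end{proposition}

\begin{proof}
Take an LP solution $(\pi_i,\cY_C)$ of value at least $\gamma$. For a constraint $C=(f,\phi)$ of
$\Phi_0$, and $a$ in the support of $\pi_{\phi(1)}\times\dots\times\pi_{\phi(k)}$, put
\[
\psi_C(a)=\frac{\cY_C(a)}{\prod_j\pi_{\phi(j)}(a_j)},\qquad
p=\frac{1}{2\max_{C,a}\psi_C(a)}\le\frac12 .
\]
The rule for $C$ labels $a$ by $1$ with probability $p\,\psi_C(a)$, and by $0$ otherwise. When $a$
has the product distribution, the label is $1$ with probability $p$, and conditioned on this we have
$a\sim\cY_C$. The conditioning does not change the distribution of any single $a_j$, and the label is
a bit, so (i) holds. Thus we have a $p$-rule.

Let $\alpha=\min\{1/16,\eps/(2k)\}$ and $m'=\lfloor pm/2\rfloor$, so that $m'\ge p\alpha n/3$ for
large $n$. Let $T$ be the least multiple of the number of constraints of $\Phi_0$ with
$T\ge12k'\ln q/(p\alpha\eps^2)$. Give each constraint of $\Phi_0$ to the same number of players.
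Player $t$, holding $C_t=(f_t,\phi_t)$, uses the rule for $C_t$. She selects the first $m'$ edges
labeled $1$ and lists $(f_t,e)$ for each selected edge $e$. If fewer than $m'$ edges are labeled $1$,
she selects the first $m'$ edges instead. This has probability $o(1)$, since in both cases her $m$
labels are independent bits of mean $p$.

\paragraph{The $\yes$ case analysis.}
Condition on the input of one player $t$, and suppose that it has at least $m'$ labels $1$. Her
edges are disjoint, so the tuples $X_e$ on her selected edges are independent samples from
$\cY_{C_t}$. By the law of large numbers, with probability $1-o(1)$ the assignment $X$ satisfies at
least an $\E_{a\sim\cY_{C_t}}f_t(a)-\eps$ fraction of her list. A union bound over the $T$ players
shows that $X$ has value at least $\gamma-\eps$. If $\gamma=1$, then every $\cY_{C_t}$ is supported
on $f_t^{-1}(1)$, so $X$ satisfies $f_t$ on every edge labeled $1$.

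\paragraph{The $\no$ case analysis.}
Now the labels are independent of the matchings, so the selected edges form $T$ independent random
matchings with $m'$ edges each. Fix $y\in[q]^V$, and let $\mu_t$ be the probability that $y$
satisfies $f_t$ on a uniform tuple from $V_{\phi_t(1)}\times\dots\times V_{\phi_t(k)}$. The average
of the $\mu_t$ is the expected value in $\Phi_0$ of the assignment that reads $y$ at one random
vertex of each cloud. It is therefore at most $\beta$.

Expose the selected edges one at a time. Given the past, an edge of player $t$ is a uniform tuple
conditioned on avoiding her earlier edges, an event of probability at least $1-km/n\ge1-\eps/2$. So
$y$ satisfies its constraint with conditional probability at most $\mu_t+\eps/2$. By
Azuma--Hoeffding, the value of $y$ exceeds $\beta+\eps$ with probability at most
$e^{-\eps^2Tm'/2}\le q^{-2k'n}$. Take a union bound over the $q^{k'n}$ choices of $y$.
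\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:reduction} with $n=\lfloor N/k'\rfloor$, leaving any extra variables
unused. A space-$s$ algorithm for either problem in the theorem accepts $\Phi$ with probability at
least $2/3-o(1)$ in the $\yes$ case and at most $1/3+o(1)$ in the $\no$ case. Fix its random string
so that the difference remains at least $1/3-o(1)$. Each player resumes the algorithm from the
previous message, feeds it her list, and writes the new state. For large $N$, this $s$-bit protocol
has advantage greater than $3/10$. Theorem~\ref{thm:dihp} with $\delta=1/10$ gives
\[
s>10^{-4}\,(p^2/13)^{2T}\,n-\log_2(10T)=\Omega_\eps(N).\qedhere
\]
\end{proof}

\section{Lower bound on the communication complexity}\label{sec:lb}

\subsection{Definitions and statements of key lemmas}

For a matching $M$ and a set $U\subseteq V$, let $\sigma_M(U)$ be the number of vertices of $U$ that
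do not share an edge of $M$ with another vertex of $U$. Unmatched vertices of $U$ are counted.

The first lemma bounds the effect of one message, for a fixed matching. In it, $g_S(z)$ is the
probability of writing $S$ on seeing the labels $z$.

\begin{lemma}[One message]\label{lem:message}
Fix a matching $M$ with at most $n$ edges. Let $X$ be the hidden assignment, and let $Z$ be the
labels that a $p$-rule gives to $M$ in the $\yes$ case. Let $\eta>0$, and let $(g_S)_S$ be
nonnegative functions of $Z$ with $\sum_Sg_S=1$ and $w_S:=\E g_S\ge e^{-\eta^2n}$. Put
$\bar g_S=\E[g_S\mid X]$. Then for every function $L$ of $X$ and every $\rho\in[0,p]$ with
$\rho^2\le\eta$,
\[
\sum_S\frac{\Stab_\rho(L\,\bar g_S)}{w_S}\ \le\
e^{\eta\rho^2n/p^2}\sum_{U\subseteq V}(\rho/p)^{\sigma_M(U)}\,\|L^{=U}\|^2 .
\]
\end{lemma}

The second lemma averages the right-hand side over the matching.

\begin{lemma}[Combinatorial bound]\label{lem:comb}
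Let $M$ be a random matching with $1\le m\le n$ edges, and put $r_h=4\sqrt{\min\{h,m\}/n}$. For every
$\theta\in[0,1]$ and every $U\subseteq V$ of size $h\ge1$,
\[
\E_M\theta^{\sigma_M(U)}\le(2\theta)^h+(r_h/2)^h .
\]
\end{lemma}

We prove the lemmas in \S\ref{sec:message} and \S\ref{sec:comb}.

\subsection{The inductive argument: Proof of Theorem~\ref{thm:dihp}}

\paragraph{Removing unlikely messages.}
Modify the protocol so that each player, independently with probability $\delta/T$, writes a uniform
$s$-bit string in place of her message. In each of the two cases, this moves the distribution of the
transcript by at most $\delta$. So it suffices to show that the modified protocol has advantage at
most $\delta$. Every message now has probability at least $2^{-s}\delta/T\ge e^{-\eta^2n}$, whatever
the player sees.

\paragraph{The potential.}
For a fixed assignment $x$, define a function of the partial transcript by
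\[
L_t(x)=\frac{\Pr_{\yes}[M_{1:t},S_{1:t}\mid X=x]}{\Pr_{\no}[M_{1:t},S_{1:t}]} .
\]
Given $(M_{1:t},S_{1:t-1})$, let $g_S(z)$ be the probability that player $t$ writes $S$ on labels
$z$, and define $w_S$ and $\bar g_S$ as in Lemma~\ref{lem:message}. In the $\yes$ case with $X=x$,
she writes $S$ with probability $\bar g_S(x)$. In the $\no$ case she writes $S$ with probability
$w_S$, because the vector $Z$ in the lemma has distribution $\nu_t^{\otimes m}$. Hence
\begin{equation}\label{eq:update}
L_0=1,\qquad L_t=L_{t-1}\cdot\bar g_{S_t}/w_{S_t} .
\end{equation}
In particular $0\le L_t\le e^{t\eta^2n}$. Also $\E_{\no}L_t(x)=1$ for every $x$, where $\E_{\no}$
averages over $\no$ transcripts. Set
\[
P_t(\rho)=\E_{\no}\Stab_\rho(L_t)=\sum_{h\ge0}W_t(h)\,\rho^h,\qquad\text{where}\quad
W_t(h)=\E_{\no}\sum_{|U|=h}\|L_t^{=U}\|^2 .
\]
Note that $W_t(0)=\E_{\no}(\E_XL_t)^2\ge1$. Let $\eta_t=K^t\eta$, so that $\eta_t\le\delta^2\le1/100$
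for $t\le T$. We will show that
\begin{equation}\label{eq:invariant}
P_t(\rho)\le\exp\bigl(\eta_t(1+\rho^2n)\bigr)\qquad\text{for all $\rho\in[0,1]$ and $0\le t\le T$.}
\end{equation}
This proves the theorem. Indeed, $\E_XL_T$ is the likelihood ratio between the $\yes$ and $\no$
transcripts, so by Cauchy--Schwarz the advantage is
\[
\tfrac12\E_{\no}\bigl|\E_XL_T-1\bigr|\le\tfrac12\sqrt{P_T(0)-1}
\le\tfrac12\sqrt{e^{\delta^2}-1}\le\delta .
\]

\paragraph{Proof of \eqref{eq:invariant}.}
We have $P_0=1$. Let $t\ge1$ and assume the bound for $t-1$. If $\rho^2>\eta$, the trivial estimate
is enough:
\[
P_t(\rho)\le\E_{\no}\E_XL_t^2\le e^{t\eta^2n}\le e^{\eta_t\rho^2n}.
\]

So let $\rho^2\le\eta$. Since $\eta\le p^2/4$, we have $2\rho/p\le1$. By \eqref{eq:update}, the
left-hand side of Lemma~\ref{lem:message} with $L=L_{t-1}$ is the $\no$ expectation of
$\Stab_\rho(L_t)$ given $(M_{1:t},S_{1:t-1})$. The matching $M_t$ is independent of $L_{t-1}$, so we
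may average the right-hand side using Lemma~\ref{lem:comb} with $\theta=\rho/p$. This gives the
recurrence
\begin{equation}\label{eq:recurrence}
P_t(\rho)\le e^{\eta\rho^2n/p^2}
\Bigl(P_{t-1}(2\rho/p)+\sum_{h\ge1}2^{-h}\,W_{t-1}(h)\,r_h^h\Bigr).
\end{equation}
Because $m\le n/16$, we have $r_h\le1$, and the induction hypothesis applies at $r_h$. As
$r_h^2n\le16h$,
\[
W_{t-1}(h)\,r_h^h\le P_{t-1}(r_h)-W_{t-1}(0)\le e^{17h\eta_{t-1}}-1 .
\]
The function $y\mapsto\sum_{h\ge1}2^{-h}(e^{17hy}-1)$ is convex on $[0,1/100]$. It vanishes at $0$,
and at $1/100$ it equals $e^{0.17}/(2-e^{0.17})-1<1/2$. So the sum in \eqref{eq:recurrence} is at
most $50\eta_{t-1}$. Apply the induction hypothesis at $2\rho/p$, and use $e^a+b\le e^{a+b}$ for
$a,b\ge0$, to get
\[
\ln P_t(\rho)\le\frac{\eta\rho^2n}{p^2}+\eta_{t-1}\Bigl(1+\frac{4\rho^2n}{p^2}\Bigr)+50\eta_{t-1}
\le\eta_{t-1}\Bigl(51+\frac{5\rho^2n}{p^2}\Bigr).
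\]
Since $K=13/p^2\ge52$, this is at most $\eta_t(1+\rho^2n)$. \qed

\section{The effect of one message: Proof of Lemma~\ref{lem:message}}\label{sec:message}

Partition $V$ into \emph{cells}: the edges of $M$, and the unmatched vertices. Give each unmatched
vertex a constant label. The pairs $(X_e,Z_e)$ for different cells $e$ are independent, so
$L^2(X,Z)=\bigotimes_eL^2(X_e,Z_e)$.

\subsection{Four subspaces}

For each cell $e$, write $L^2(X_e,Z_e)=\cC_e\oplus\cZ_e\oplus\cX_e\oplus\cR_e$, where
\begin{itemize}
\item $\cC_e$ consists of the constants;
\item $\cZ_e$ consists of the mean-zero functions of $Z_e$;
\item $\cX_e$ consists of the sums $\sum_{v\in e}f_v(X_v)$ with all $\E f_v=0$;
\item $\cR_e$ is the orthogonal complement of the other three.
\end{itemize}
This decomposition is orthogonal: $\cZ_e\perp\cX_e$ by condition (i) of Definition~\ref{def:rule},
and this is our only use of that condition.

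For $a,b,c\ge0$, let $D_{a,b,c}$ be the tensor product, over all cells, of the operators that
multiply $\cC_e,\cZ_e,\cX_e,\cR_e$ by $1,a,b,c$ respectively. Put
$Q_{a,b,c}(F)=\langle F,D_{a,b,c}F\rangle$. All these operators are diagonal in one orthonormal
basis, so $Q_{a,b,c}(F)$ is nonnegative and is nondecreasing in each of $a,b,c$.

\begin{claim}\label{clm:compare}
Let $\rho,\theta\in[0,1]$, let $F$ be a function of $(X,Z)$, and let $L$ be a function of $X$. Then
\[
\Stab_\rho(\E[F\mid X])\le Q_{\rho^2,\rho,\rho}(F)\qquad\text{and}\qquad
Q_{1,\theta,\theta}(L)\le\sum_U\theta^{\sigma_M(U)}\|L^{=U}\|^2 .
\]
\end{claim}

\begin{proof}
Consider a product $\prod_{v\in U}f_v(X_v)$ of mean-zero functions. Its factor on a cell $e$ lies in
$\cC_e$ if $|U\cap e|=0$, and in $\cX_e$ if $|U\cap e|=1$. If $|U\cap e|\ge2$, the factor is
orthogonal to $\cC_e\oplus\cX_e$, so it lies in $\cZ_e\oplus\cR_e$. Let $d(U)$ count the cells of the
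last kind. Then for every function $G$ of $X$,
\begin{equation}\label{eq:eigen}
D_{a,b,a}\,G^{=U}=a^{d(U)}\,b^{\sigma_M(U)}\,G^{=U}.
\end{equation}
The second inequality follows from $Q_{1,\theta,\theta}(L)\le Q_{1,\theta,1}(L)$ and
\eqref{eq:eigen}.

For the first, let $G=\E[F\mid X]$ and $Q=Q_{\rho^2,\rho,\rho^2}$. Since
$2d(U)+\sigma_M(U)\le|U|$, \eqref{eq:eigen} gives $\Stab_\rho(G)\le Q(G)$. It also shows that
$D_{\rho^2,\rho,\rho^2}G$ is a function of $X$, and hence is orthogonal to $F-G$. Therefore
$Q(G)\le Q(G)+Q(F-G)=Q(F)\le Q_{\rho^2,\rho,\rho}(F)$.
\end{proof}

\subsection{Resampling the labels}

Fix one message $S$, and abbreviate $g=g_S$ and $w=w_S$. For a set $A$ of cells, let $Z^A$ be the
following noisy copy of $Z$. The labels in $A$ are kept. Each other label, independently, is kept
with probability $\rho^2$ and is otherwise replaced by a fresh sample from its distribution.

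\begin{claim}\label{clm:resample}
For every $A$ and $z$, we have
$\E[g(Z^A)\mid Z=z]\le p^{-|A|}\,w\,e^{\eta\rho^2n/p^2}$.
\end{claim}

\begin{proof}
Let $\xi_e=\mathbf 1[Z_e=z_e]/\Pr[Z_e=z_e]-1$ and $\xi=\sum_{e\notin A}\xi_e$. The conditional
distribution of $Z^A$ has density
\[
\prod_{e\in A}(1+\xi_e)\prod_{e\notin A}(1+\rho^2\xi_e)\ \le\ p^{-|A|}e^{\rho^2\xi}
\]
with respect to the distribution of $Z$. The $\xi_e$ are independent, have mean zero, and lie in
intervals of length $1/p$. They vanish on unmatched vertices, so at most $n$ of them are nonzero.
Hoeffding's lemma gives $\E e^{\eta\xi}\le e^{\eta^2n/(8p^2)}$.

Now $g/w$ is a probability density bounded by $e^{\eta^2n}$, and $y\mapsto y^{\rho^2/\eta}$ is
concave. By Jensen's inequality, and since $1+1/(8p^2)\le1/p^2$,
\[
\E\Bigl[\frac gw\,e^{\rho^2\xi}\Bigr]\le\Bigl(\E\Bigl[\frac gw\,e^{\eta\xi}\Bigr]\Bigr)^{\rho^2/\eta}
\le\bigl(e^{\eta^2n}\,e^{\eta^2n/(8p^2)}\bigr)^{\rho^2/\eta}\le e^{\eta\rho^2n/p^2}.\qedhere
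\]
\end{proof}

\subsection{Finishing the proof}

The space $\cC_e\oplus\cZ_e$ consists of all functions of $Z_e$. Its complement $\cX_e\oplus\cR_e$
consists of the functions whose conditional mean given $Z_e$ is zero. Both spaces are closed under
multiplication by functions of $Z_e$. Hence each of the mutually orthogonal spaces
\[
H_A=\bigotimes_{e\in A}(\cX_e\oplus\cR_e)\ \otimes\ \bigotimes_{e\notin A}(\cC_e\oplus\cZ_e)
\]
is closed under multiplication by $g$, which is a linear combination of products of such functions.
Each $H_A$ is also invariant under $D_{\rho^2,\rho,\rho}$. Write $L=\sum_AL_A$ with $L_A\in H_A$.
Since $L\bar g_S=\E[gL\mid X]$, Claim~\ref{clm:compare} gives
\begin{equation}\label{eq:split}
\Stab_\rho(L\bar g_S)\le Q_{\rho^2,\rho,\rho}(gL)=\sum_AQ_{\rho^2,\rho,\rho}(gL_A).
\end{equation}

An element of $H_A$ depends only on $Z$ and on $X_A=(X_e)_{e\in A}$. On $H_A$, the operator
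$D_{\rho^2,\rho,\rho}$ acts as the scalar $\rho$ on each cell of $A$, and as
$F\mapsto\rho^2F+(1-\rho^2)\E F$ on each other cell. Therefore
\begin{align*}
Q_{\rho^2,\rho,\rho}(gL_A)
&=\rho^{|A|}\,\E\bigl[g(Z)\,g(Z^A)\,L_A(X_A,Z)\,L_A(X_A,Z^A)\bigr]\\
&\le\rho^{|A|}\,\E\bigl[g(Z)\,g(Z^A)\,L_A(X_A,Z)^2\bigr]\\
&\le(\rho/p)^{|A|}\,w\,e^{\eta\rho^2n/p^2}\;\E\bigl[g\,L_A^2\bigr].
\end{align*}
The second line uses $uv\le(u^2+v^2)/2$ and the fact that swapping $Z$ with $Z^A$ preserves the
distribution of $(X_A,Z,Z^A)$. The third line is Claim~\ref{clm:resample}, as $Z^A$ is independent of
$X_A$ given $Z$.

Substitute this into \eqref{eq:split}, divide by $w=w_S$, and sum over $S$. Since $\sum_Sg_S=1$,
\[
\sum_S\frac{\Stab_\rho(L\bar g_S)}{w_S}
\le e^{\eta\rho^2n/p^2}\sum_A(\rho/p)^{|A|}\|L_A\|^2
=e^{\eta\rho^2n/p^2}\,Q_{1,\rho/p,\rho/p}(L).
\]
The second inequality of Claim~\ref{clm:compare} completes the proof. \qed

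\section{Combinatorial bound: Proof of Lemma~\ref{lem:comb}}\label{sec:comb}

Call a vertex of $U$ \emph{late} if it lies in an edge of $M$ that has a vertex of $U$ in an earlier
position. Let $\ell$ be the number of late vertices. An edge with $d\ge2$ vertices of $U$ contains
$d-1\ge d/2$ late vertices, so $\sigma_M(U)\ge h-2\ell$.

Put $\mu=\min\{h,m\}/n$, and expose $\iota_1,\dots,\iota_k$ in order. Before $\iota_j$ is exposed, at
most $\mu n$ edges contain a vertex of $U$. Their $j$-th endpoints form a uniformly random subset of
$V_{\phi(j)}$ of that size, which contains $i$ given vertices with probability at most $\mu^i$.
Multiplying over $j$, all vertices of a fixed set $U'\subseteq U$ are late with probability at most
$\mu^{|U'|}$.

Let $r=\max\{\theta,\sqrt\mu\}\in(0,1]$. Then
$\theta^{\sigma_M(U)}\le r^{h-2\ell}\le r^h(1+r^{-2})^\ell$. Expanding the last power over the sets
of late vertices,
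\[
\E_M\theta^{\sigma_M(U)}\le r^h\sum_{U'\subseteq U}(\mu/r^2)^{|U'|}\le(2r)^h
\le(2\theta)^h+(2\sqrt\mu)^h .
\]
Finally, $2\sqrt\mu=r_h/2$. \qed

\subsection*{AI Disclosure}
This paper, including its proofs, was produced by an AI model (Claude). It has not been refereed or
machine-checked.

\end{document}
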